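\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\def\CA{{\cal A}}
\def\CH{{\cal H}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\ii{\mathrm{i}}
\def\bi{\bar{\imath}}
\def\bj{\bar{\jmath}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}

\title{Discrete spectral triples and their corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract:}
We give a short proof of the classification of $0$-dimensional spectral
triples over complex and real algebras. The Hilbert space is spanned by
products $xvy$ of a column, a vector from a corner and a row. The normal
forms of the representation, the grading, the reality and the Dirac
operator are obtained by evaluating each of them on such a product.

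\section{Introduction}

Connes' real spectral triples \cite{Connes} describe spin geometry in terms
of operators, and the finite ones serve as internal spaces in models of
particle physics. They were classified by Paschke and Sitarz \cite{PS} and,
independently, by Krajewski \cite{Kr}. Later accounts, which also cover other
$KO$-dimensions, are \cite{Ca,vS,MN}; moduli spaces of Dirac operators are
described in \cite{Ca}.

The established proof first decomposes two commuting representations into
irreducibles. It then determines their intertwiners in order to constrain
the grading and the reality, and normalizes what remains of the latter.
The Dirac operator needs a further argument. The shortest ones we know are
Barrett's averaging with a Frobenius form \cite{Ba} and the splitting into
four kinds of blocks in \cite{DDS}.

In this paper all these steps come from one map,
$x\otimes v\otimes y\mapsto xvy$. Beyond writing the algebra as a sum of
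matrix algebras we use no representation theory, no description of
commutants, no averaging and no case analysis of blocks. In particular the
order-one condition is used once, and on the vector $xvy$ it is already the
formula for the Dirac operator. The ingredients are not new. Passing to a
corner is the usual Morita equivalence between $M_n(\C)$ and $\C$, the
Leibniz form of the order-one condition is found in \cite{DM,Kr}, and real
algebras are treated through complex ones in \cite{DDS}. Our contribution
is the way they are combined.

We recover the whole classification of \cite{PS}: Lemmas 1--7 with the
accompanying observations, the real case and the intersection form. One
remark made there about real algebras needs a correction, which we give in
Section \ref{real}. Higher forms and Hopf symmetries are separate topics
and are not discussed.

\section{Complex Spectral Triples}

Let $\CA=\bigoplus_i M_{n_i}(\C)$ be a finite-dimensional $C^*$-algebra. We
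write $a_i$ for the $i$-th block of $a\in\CA$ and $P_i$ for the unit of that
block. Scalar products are antilinear in the first argument.

As in \cite{PS}, a {\em spectral triple} consists of a unital
$*$-representation $\pi$ of $\CA$ on a finite-dimensional Hilbert space
$\CH$ and three operators:
\begin{itemize}
\item an antiunitary $J$ with $J^2=1$, such that $\pi^0(b)=J\pi(b^*)J$
commutes with $\pi(a)$ for all $a,b\in\CA$;
\item a selfadjoint $\gamma$ with $\gamma^2=1$, which commutes with $J$ and
$\pi(\CA)$ and is a finite sum $\sum_s\pi(a^s)\pi^0(b^s)$ with
$a^s,b^s\in\CA$ ({\em orientability});
\item a selfadjoint $D$ with $DJ=JD$, which is odd ($D\gamma=-\gamma D$)
and satisfies $[[D,\pi(a)],\pi^0(b)]=0$ for all $a,b\in\CA$.
\end{itemize}
We do not assume that $\pi$ is faithful, but shall say when it is. An
{\em equivalence} is a unitary intertwining $\pi$, $J$, $\gamma$ and $D$.
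With the notation $a\psi b=\pi(a)\pi^0(b)\psi$ the axioms give
\begin{gather}
\langle a\psi b,\phi\rangle=\langle\psi,a^*\phi\, b^*\rangle,\qquad
J(a\psi b)=b^*(J\psi)a^*,\qquad
\gamma(a\psi b)=a(\gamma\psi)b, \label{rules}\\
D(a\psi b)=D(a\psi)\,b+a\,D(\psi b)-a\,(D\psi)\,b. \label{leibniz}
\end{gather}
The last line is the order-one condition written out.

Now we describe the normal form. Let $q$ be a symmetric integer matrix,
$r_{ij}=|q_{ij}|$, and
$$ \CH_q=\bigoplus_{i,j}H_{ij},\qquad
H_{ij}=\C^{n_i}\otimes\C^{r_{ij}}\otimes\C^{n_j}, $$
where the first factor consists of columns and the last one of rows. On
$H_{ij}$ we set
\begin{equation}\label{model}
\begin{gathered}
a(x\otimes v\otimes y)b=a_ix\otimes v\otimes yb_j,\qquad
\gamma=\sgn q_{ij},\\
J(x\otimes v\otimes y)=y^*\otimes\bar v\otimes x^*\in H_{ji}.
\end{gathered}
\end{equation}
Thus $\CH_q=\bigoplus_jK_j\otimes\C^{n_j}$, where
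$K_j=\bigoplus_i\C^{n_i}\otimes\C^{r_{ij}}$ is graded by the same signs.
For any odd selfadjoint operators $T_j$ on the spaces $K_j$ put
\begin{equation}\label{dirac}
\Delta=\bigoplus_jT_j\otimes1,\qquad D=\Delta+J\Delta J .
\end{equation}
We denote these data by $S(q,T)$.

\begin{thm}\label{main}
Up to equivalence, the spectral triples over $\CA$ are exactly the
$S(q,T)$. The representation is faithful if and only if no row of $q$
vanishes. Moreover:
\begin{enumerate}
\item $\Delta$ represents the one-form $\xi=\sum_{i\neq k}P_i\,dP_k$, and
$[D,\pi(a)]=[\Delta,\pi(a)]$, so that the first order calculus is inner.
\item $S(q,T)$ and $S(q',T')$ are equivalent if and only if $q=q'$ and
there are $u_{ij}\in U(r_{ij})$ with $u_{ji}=\bar u_{ij}$ and
$T_j'=u_jT_ju_j^*$, where $u_j=\bigoplus_i1\otimes u_{ij}$.
\end{enumerate}
\end{thm}

Fix a spectral triple. Let $e_i\in\CA$ be the upper left matrix unit of the
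$i$-th block. We call $V_{ij}=e_i\CH e_j$ the {\em corners} of $\CH$.

\begin{lem}\label{corner}
There are a symmetric integer matrix $q$ and unitary identifications
$V_{ij}=\C^{|q_{ij}|}$ such that $\gamma=\sgn q_{ij}$ on $V_{ij}$ and
$J:V_{ij}\to V_{ji}$ is complex conjugation.
\end{lem}

\begin{proof}
For $v\in V_{ij}$ we have
$$ \gamma v=e_i(\gamma v)e_j=\sum_s(e_ia^se_i)\,v\,(e_jb^se_j). $$
Since $e_i\CA e_i=\C e_i$, the grading is a scalar $\pm1$ on $V_{ij}$. Let
$q_{ij}$ be this sign times $\dim V_{ij}$. As $JV_{ij}=V_{ji}$ and
$J\gamma=\gamma J$, the matrix $q$ is symmetric.

For $i<j$ take any orthonormal basis of $V_{ij}$, and its image under $J$
in $V_{ji}$. In $V_{ii}$ the vectors fixed by $J$ form a real subspace, on
which the scalar product is real. It spans $V_{ii}$ over $\C$, because it
contains $v+Jv$ and $\ii(v-Jv)$ for each $v\in V_{ii}$. Take an orthonormal
basis of this real subspace.
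\end{proof}

We regard a column $x\in\C^{n_i}$ as the element of $\CA$ whose only nonzero
entries are $x$, placed in the first column of the $i$-th block. Likewise a
row $y\in\C^{n_j}$ is placed in the first row of the $j$-th block. Then
\begin{equation}\label{units}
x=xe_i,\qquad y=e_jy,\qquad x^*x'=\langle x,x'\rangle e_i,\qquad
y'y^*=\langle y,y'\rangle e_j,
\end{equation}
and the last two products vanish for factors from different blocks.

\begin{lem}\label{unitary}
The map $U:\CH_q\to\CH$, $x\otimes v\otimes y\mapsto xvy$, is unitary and
intertwines the two actions, $\gamma$ and $J$.
\end{lem}

\begin{proof}
By (\ref{rules}) and (\ref{units}),
$$ \langle xvy,x'v'y'\rangle=\langle v,x^*x'\,v'\,y'y^*\rangle
=\langle x,x'\rangle\langle v,v'\rangle\langle y,y'\rangle , $$
and different summands have orthogonal images. So $U$ is isometric. Let
$x,z$ run through the standard basis columns of all blocks. Then
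$\sum_xxx^*=1$, hence $\psi=\sum_{x,z}x\,(x^*\psi z)\,z^*$ for every
$\psi\in\CH$. Each $x^*\psi z$ lies in a corner, so $U$ is onto. Finally,
$$ a(xvy)b=(ax)v(yb),\qquad \gamma(xvy)=x(\gamma v)y,\qquad
J(xvy)=y^*(Jv)x^*, $$
which by Lemma \ref{corner} are the formulas (\ref{model}).
\end{proof}

\subsection{The Dirac operator}

We identify $\CH_q$ with $\CH$ by means of $U$. Then $K_j$ is identified
with $\CH e_j$, and $w\otimes y=wy$ for $w\in K_j$ and a row
$y\in\C^{n_j}$.

\begin{lem}\label{D}
The operator $D$ is given by (\ref{dirac}), where $T_jw=(Dw)e_j$ is the
compression of $D$ to $\CH e_j$.
\end{lem}

\begin{proof}
Right multiplication by $e_j$ is an orthogonal projection commuting with
$\gamma$, so $T_j$ is odd and selfadjoint. The corresponding $\Delta$
satisfies $\Delta(wy)=(Dw)y$ for $w\in\CH e_j$, because $e_jy=y$. Apply
this to $xvy=(xv)y$ and to $J(xvy)=J(vy)\,x^*$, where $v\in V_{ij}$. Using
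$JDJ=D$ we get
$$ \Delta(xvy)=D(xv)\,y,\qquad J\Delta J(xvy)=x\,D(vy). $$
The order-one condition (\ref{leibniz}) therefore reads
\begin{equation}\label{key}
D(xvy)=(\Delta+J\Delta J)(xvy)-x\,\bigl(e_i(Dv)e_j\bigr)\,y .
\end{equation}
The vector $e_i(Dv)e_j$ lies in $V_{ij}$ and has the chirality opposite to
that of $V_{ij}$. Hence it is zero.
\end{proof}

Thus every spectral triple is equivalent to some $S(q,T)$. The selection
rules of \cite{PS} can be read from (\ref{dirac}).

\begin{obs}\label{blocks}
The component $D_{ij,kl}:H_{kl}\to H_{ij}$ vanishes unless
$q_{ij}q_{kl}<0$ and either $j=l$ or $i=k$. For $j=l$ it is a component of
$\Delta$ and commutes with the right action. For $i=k$ it is a component of
$J\Delta J$ and commutes with the left action. The relations $D=D^*=JDJ$
give $D_{ij,kl}^*=D_{kl,ij}$ and $D_{ij,kl}=JD_{ji,lk}J$.
\end{obs}

\subsection{The one-form and equivalences}

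It remains to check the converse and the two supplements.

\begin{lem}\label{converse}
Every $S(q,T)$ is a spectral triple, and part 1 of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
The formulas (\ref{model}) satisfy (\ref{rules}), $J$ is an antiunitary
involution commuting with $\gamma$, and
$\gamma=\sum_{i,j}\sgn(q_{ij})\,\pi(P_i)\pi^0(P_j)$. The operator $\Delta$
is odd, selfadjoint and commutes with the right action. So $J\Delta J$ is
odd, selfadjoint and commutes with the left action. Hence $D$ is odd,
selfadjoint and commutes with $J$, and $[D,\pi(a)]=[\Delta,\pi(a)]$
commutes with the right action.

Since $\Delta$ preserves the index $j$ and is odd, while $\gamma$ is a
scalar on $H_{ij}$, we have $\pi(P_i)\Delta\pi(P_i)=0$. Therefore
$$ \sum_{i\neq k}\pi(P_i)[D,\pi(P_k)]
=\sum_{i\neq k}\pi(P_i)\Delta\pi(P_k)=\Delta. \qedhere $$
\end{proof}

The $i$-th block of $\CA$ acts faithfully if the $i$-th row of $q$ is
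nonzero, and by zero otherwise. This gives the criterion for faithfulness.

\begin{lem}\label{equiv}
Part 2 of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
An equivalence $W$ intertwines both actions. So it restricts to unitaries
$u_{ij}$ between the corners, and $W(xvy)=x(u_{ij}v)y$. Conversely, any
unitaries $u_{ij}$ define in this way a unitary $W$ intertwining the
actions. By (\ref{model}), $W$ intertwines the gradings iff $q=q'$, and the
realities iff $u_{ji}=\bar u_{ij}$. In that case, by (\ref{dirac}) and part
1, it intertwines $D$ with $D'$ iff it intertwines $\Delta$ with $\Delta'$,
that is, iff $T'_j=u_jT_ju_j^*$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Spectral triples over real algebras}\label{real}

Let now $\CA$ be a finite sum of real algebras $M_n(\R)$, $M_n(\H)$ and
$M_n(\C)$. The Hilbert space is still complex, $\pi$ is $\R$-linear, and the
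axioms are the same. We write
$$ \CA_\C=\CA\otimes_\R\C=\bigoplus_iM_{n_i}(\C). $$
A summand $M_n(\R)$ gives one block of size $n$ and a summand $M_n(\H)$ one
block of size $2n$; for these we put $\bi=i$. A summand $M_n(\C)$ gives two
blocks $i\neq\bi$ of size $n$, in which it is embedded by
$m\mapsto(m,\bar m)$. The conjugation $\sigma$ of $\CA_\C$ fixing $\CA$
sends $P_i$ to $P_{\bi}$, and $\tr a_{\bi}=\overline{\tr a_i}$ for
$a\in\CA$.

\begin{thm}\label{realthm}
Up to equivalence, the spectral triples over $\CA$ are exactly the
restrictions of those $S(q,T)$ over $\CA_\C$ for which
\begin{equation}\label{signs}
q_{ij}\,q_{\bi\bj}\geq0\qquad\hbox{for all } i,j .
\end{equation}
The representation of $\CA$ is faithful if and only if for no $i$ the rows
$i$ and $\bi$ both vanish. Parts 1 and 2 of Theorem \ref{main} remain true,
and $\Delta$ is a one-form over $\CA$ itself.
\end{thm}

\begin{proof}
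Extend $\pi$ to $\CA_\C$ by $\C$-linearity. Then $\pi^0$ is $\C$-linear as
well, so the axioms carry over, and the equivalences do not change. Thus a
triple over $\CA$ is the same as a triple over $\CA_\C$ whose grading comes
from a tensor $\sum_sa^s\otimes b^s$ in $\CA\otimes_\R\CA$, which is the
fixed set of $\sigma\otimes\sigma$.

Given such a tensor, put $t_{ij}=\sum_s\tr a^s_i\,\tr b^s_j$. The trace of
$\gamma$ on $H_{ij}$ is $n_in_jq_{ij}=r_{ij}t_{ij}$. Since
$t_{\bi\bj}=\overline{t_{ij}}$, we obtain (\ref{signs}). Conversely, if
(\ref{signs}) holds, the tensor
$\sum_{i,j}\sgn(q_{ij}+q_{\bi\bj})\,P_i\otimes P_j$ is fixed by
$\sigma\otimes\sigma$ and represents $\gamma$.

The tensor $\sum_{i\neq k}P_i\otimes P_k$ is also fixed, so $\Delta$ is a
sum of operators $\pi(a)[D,\pi(b)]$ with $a,b\in\CA$. Finally, a simple
summand of $\CA$ acts faithfully unless the rows of its blocks all vanish.
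\end{proof}

In particular, Observation \ref{blocks} holds with $i$ and $\bi$ counted as
different indices whenever $i\neq\bi$. Section 2.3 of \cite{PS} also states
that $\gamma$ has the same sign on $H_{ij}$ and $H_{\bi j}$, and that $D$
does not mix conjugate representations. If the first statement is imposed,
then $D_{ij,\bi j}=0$ and $D_{ji,j\bi}=0$ follow from Observation
\ref{blocks}. By (\ref{signs}) the first statement is automatic when
$\bj=j$. In general, however, it does not follow from the axioms.

\begin{obs}
For the real algebra $\CA=\C$, with indices $1,\bar1$, take
$$ q=\begin{pmatrix}1&-1\\-1&0\end{pmatrix},\qquad
T_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T_{\bar1}=0 . $$
This is a faithful spectral triple over $\CA$, with
$\gamma=-\pi(\ii)\pi^0(\ii)$. The spaces $H_{11}$ and $H_{\bar11}$ have
opposite chirality and are linked by $D$.
\end{obs}

We claim no novelty for the sign rule itself; see \cite{Kr,ISS} for the
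multiplicity matrices of real algebras.

\subsection{The intersection form}

Let $\CH^\pm$ be the eigenspaces of $\gamma$. For projections $p,p'\in\CA$
the pairing $\langle p,p'\rangle$ is the index of the compression of $D$ to
a map $p\CH^+p'\to p\CH^-p'$. In finite dimension the index is the
difference of the dimensions of the two spaces, so (\ref{model}) gives
$$ \langle p,p'\rangle=\sum_{i,j}q_{ij}\,\rank p_i\,\rank p'_j . $$
For a complex algebra the $e_i$ generate $K_0(\CA)$, and
$\langle e_i,e_j\rangle=q_{ij}$. Thus $q$ is the intersection form, and it
determines $(\CH,\pi,J,\gamma)$ up to equivalence.

For a real algebra the ranks are taken in $\CA_\C$. A minimal projection of
$M_n(\R)$ has rank one, that of $M_n(\H)$ has rank two, and that of
$M_n(\C)$ has rank one in each of its two blocks. So the form on $K_0(\CA)$
is obtained from $q$ by doubling the quaternionic rows and columns and
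adding together the conjugate ones. In the example above it equals $-1$, so
that example also satisfies Poincar\'e duality.

\section{Conclusions}

A finite spectral triple is determined by the signed dimensions $q_{ij}$ of
its corners and by the compressions $T_j$ of its Dirac operator. Apart from
the symmetry of $q$, the sign rule for real algebras, and the $T_j$ being
odd and selfadjoint, these data are free. The passage from the axioms to
the data is the content of Lemmas \ref{corner}--\ref{D}.

Formula (\ref{key}) also shows what orientability does for the Dirac
operator: it removes the last term. Without it, $N(xvy)=x(Dv)y$ is an odd
selfadjoint operator commuting with $J$ and with both actions, and
(\ref{key}) becomes $D=\theta+J\theta J$ with $\theta=\Delta-\frac12N$. This
is the decomposition of \cite{Ba} in $KO$-dimension $0$.

\end{document}
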